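\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{const}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
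\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rT}{{\mathrm T}}
\newcommand{\rW}{{\mathrm W}}
\newcommand{\HT}{{\mathrm{HT}}}
\newcommand{\pr}{{\mathrm{pr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Lifting Hodge--Tate gerbes and inseparable covers from characteristic $p$ to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p$ with a lifting $\calX$ to characteristic zero. Let $Y\to X$ be a composite of purely inseparable morphisms of height one between smooth varieties. We prove that, after a ramified base change, the generic fibre of $\calX$ has a smooth proper stacky model whose special fibre is a gerbe over $Y$. We deduce that $Y$ has a finite separable cover $f:V\to Y$ such that $\calO_Y\to f_*\calO_V$ splits and $V$ lifts to characteristic zero. This applies to many of the standard non-liftable varieties. When $\calX$ is defined over the Witt vectors, we also prove that every finite truncation of the Hodge--Tate gerbe of $X$ lifts to characteristic zero, and that a power of Frobenius lifts with it.
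\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, $\Lambda$ is a complete discrete valuation ring of characteristic zero with residue field $k$, and varieties are connected. A smooth projective variety over $k$ \emph{lifts to characteristic zero} if it is the special fibre of a smooth projective scheme over some $\Lambda$. A morphism $Y'\to Y$ of smooth varieties has \emph{height one} if it is finite and surjective and $\calO_{Y'}^p\subset\calO_Y$. The basic example is the relative Frobenius.

Such morphisms seldom lift. Wang \cite{Wan24} describes prismatic crystals by $p$-connections when Frobenius lifts modulo $p^2$, but this hypothesis is very restrictive \cite{AWZ21}, and its failure is measured by the Hodge--Tate gerbe \cite{BL22,Yu24}. Many non-liftable varieties are likewise obtained from liftable ones by morphisms of height one. We show that these morphisms do lift to characteristic zero once the source is replaced by a gerbe over it.

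\begin{thm}[Main theorem]\label{thm:main}
Let $\calX$ be a smooth projective $\Lambda$-scheme whose special fibre $X$ is a variety of dimension $n\geq1$. Let $g:Y\to X$ be a composite of $r$ morphisms of height one between smooth varieties. Then there is an extension $\Lambda'/\Lambda$ of degree $\prod_{j=1}^r(p^j+1)$ over which the following exist.
\begin{enumerate}
\item[(1)] A smooth proper algebraic stack $\calY$ with finite diagonal, and a morphism $\calY\to\calX_{\Lambda'}$ which is an isomorphism on generic fibres and whose special fibre is
\[BG\longrightarrow Y\xrightarrow{\ g\ }X.\]
Here $G$ is a finite flat infinitesimal group scheme over $Y$ of order $\deg g$.
\item[(2)] A smooth projective scheme $\calV$, and a finite flat morphism $\calV\to\calX_{\Lambda'}$ whose special fibre factors as
\[V\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }X.\]
Here $V$ is a variety, $f$ is finite and generically \'etale, and $\calO_Y\to f_*\calO_V$ is a split injection of $\calO_Y$-modules.
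\end{enumerate}
\end{thm}

No lifting hypothesis is made on $Y$ or on $g$. The direction of the arrows is also unimportant.

\begin{cor}\label{cor:chain}
Suppose that $X$ and $Y$ are joined by a chain of morphisms of height one, pointing in either direction, between smooth projective varieties. If $X$ lifts to characteristic zero, then there is a finite, generically \'etale morphism $f:V\to Y$ such that $\calO_Y\to f_*\calO_V$ splits and $V$ is a smooth projective variety which lifts to characteristic zero.
\end{cor}

The corollary applies to Raynaud's surfaces, to flag varieties with non-reduced stabilizers, to projectivized Frobenius pullbacks of liftable bundles, to Moret-Bailly's threefold, and to the blow-up of the graph of Frobenius studied by Achinger--Zdanowicz (cf. Example \ref{exam:list}).

For powers of Frobenius there is a canonical version of Theorem \ref{thm:main}(1), in which the gerbe need not be neutral. Recall that the Hodge--Tate gerbe $X^{\HT}\to X$ is banded by $\rT_X\otimes\rW[F]$ \cite[Prop.~5.12]{BL22}. Let $\rW_r$ denote Witt vectors of length $r$, and let $X^{\HT}_r$ be the pushout of $X^{\HT}$ along $\rT_X\otimes\rW[F]\to\rT_X\otimes\rW_r[F]$.

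\begin{thm}\label{thm:HT}
Let $\calX$ be a smooth proper $\rW(k)$-scheme with special fibre $X$, and let $\sigma$ be the Frobenius of $\rW(k)$. For $r\geq1$ put $\Lambda_r=\rW(k)[p^{1/p^r}]$ and $\calX^{(r)}=\calX\otimes_{\rW(k),\sigma^r}\Lambda_r$. Then there are a smooth proper algebraic stack $\calX_r$ over $\Lambda_r$ with finite diagonal and a morphism $\Phi:\calX_r\to\calX^{(r)}$, both functorial in $\calX$, such that
\begin{enumerate}
\item[(1)] $\Phi$ is an isomorphism on generic fibres;
\item[(2)] the special fibre of $\Phi$ is $X_r^{\HT}\to X\to X^{(p^r)}$, where the second arrow is the $r$-fold relative Frobenius.
\end{enumerate}
\end{thm}

Thus each truncated Hodge--Tate gerbe is a smooth degeneration of a smooth proper scheme in characteristic zero.

We prove Theorem \ref{thm:main}(1) in \S\ref{ssec:proof-I} and Theorem \ref{thm:main}(2) in \S\ref{ssec:proof-II}. The idea is as follows. Let $s$ be a uniformizer of $\Lambda$. Locally, a cover of height one is given by equations $y^p=a$, and we may lift it by lifting $a$. Two such liftings $y^p=a$ and $y'^p=a'$ are usually not isomorphic. On their fibre product, however, $(y-y')^p$ is divisible by $s$. So $(y-y')/t$ is integral whenever $t^p$ divides $s$. Adjoining these functions does not change the generic fibre. On the special fibre it turns the equivalence relation with quotient $X$ into a group scheme over $Y$. The essential point is that the resulting groupoid is still flat and that the operation can be repeated (cf. Proposition \ref{prop:key}). Its quotient is $\calY$, and $\calV$ is a complete intersection in a projective bundle over $\calY$. Theorem \ref{thm:HT} is proved separately in \S\ref{sec:HT}, using a quotient of finite type of the ring stack that defines prismatization.

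\begin{rmk}\label{rmk:domination}
\begin{enumerate}
\item[(1)] Van Dobben de Bruyn \cite{vDdB21} constructed a surface which is not dominated by any variety that lifts to characteristic zero. Since every projective surface is finite over $\bP^2$, Theorem \ref{thm:main}(2) is false for arbitrary finite morphisms $g$.
\item[(2)] The variety $Y$ in Theorem \ref{thm:main} is obviously covered by a Frobenius twist of $X$. That cover is inseparable and may kill coherent cohomology classes. The cover $f$ is separable and kills none: the map $\rH^i(Y,\calF)\to\rH^i(V,f^*\calF)$ is injective for every coherent sheaf $\calF$.
\item[(3)] Ramification is necessary. If $V$ lifts to $\rW_2(k)$, then so does $Y$ (cf. Proposition \ref{prop:W2}).
\item[(4)] We do not know whether Theorem \ref{thm:main} holds for every universal homeomorphism of smooth projective varieties. Our proof needs the intermediate varieties to be smooth (cf. Remark \ref{rmk:converse}).
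\end{enumerate}
\end{rmk}

\begin{rmk}\label{rmk:earlier}
The closest earlier constructions known to us come from group schemes. A homomorphism of finite flat group schemes over $\Lambda$ may be an isomorphism on the generic fibre and zero on the special fibre. This underlies examples of Raynaud \cite{Ray79} and Bhatt--Morrow--Scholze \cite[\S2]{BMS18}, and Li--Liu \cite{LL22} study the associated quotient stacks of abelian schemes. Theorem \ref{thm:main} produces such stacks without any group action. Our local equations are those of the models of $\mu_p$ in \cite{SOS89}. The passage from a stack to a scheme is the method of Godeaux and Serre, in the form given by Kresch--Vistoli \cite{KV04}. For curves, deformations of inseparable morphisms to separable ones were studied by Maugeais \cite{Mau09}.
\end{rmk}

\begin{rmk}\label{rmk:Yu}
The gerbe $X_1^{\HT}$ was introduced by Yu \cite{Yu24}. He proved the conjecture of Bhatt--Lurie that its class is the obstruction to lifting $X$ modulo $p^2$ together with Frobenius. So Theorem \ref{thm:HT} for $r=1$ says that, after passing to the gerbe which obstructs it modulo $p^2$, Frobenius lifts all the way to characteristic zero. The use of quasi-ideals in the Witt scheme to construct stacks is due to Drinfeld \cite{Dri24} and Bhatt--Lurie \cite{BL22}.
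\end{rmk}

\subsection*{Organization}
Section \ref{sec:notation} collects notation and standard facts. Section \ref{sec:key} treats a single morphism of height one, and Section \ref{sec:global} deduces Theorem \ref{thm:main} and Corollary \ref{cor:chain}. Section \ref{sec:HT} proves Theorem \ref{thm:HT}. Section \ref{sec:remarks} contains examples and a discussion of the hypotheses.

\section{Conventions and notation}\label{sec:notation}

For a scheme or stack $T$ over $\Lambda$, we write $T_k$ for its special fibre. A gerbe is \emph{neutral} if it has a section. A vector bundle on a stack over $\Lambda$ is \emph{faithful} if the stabilizer group scheme of every $k$-point acts faithfully on the fibre.

Let $t$ be a uniformizer of $\Lambda$, let $T$ be a flat $\Lambda$-scheme of finite type, and let $Z\subset T_k$ be a closed subscheme with ideal $\calI\subset\calO_T$. The \emph{dilatation} $T^Z$ is the relative spectrum of the subalgebra $\calO_T[\calI/t]\subset\calO_T[1/t]$. It is flat over $\Lambda$ and has the same generic fibre as $T$. A morphism $T'\to T$ from a flat $\Lambda$-scheme factors through $T^Z$ if and only if $T'_k\to T_k$ factors through $Z$, and the factorization is then unique \cite[\S3.2]{BLR90}. Dilatation commutes with flat base change on $T$.

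Let $R\rightrightarrows\Spec B$ be a finite locally free groupoid, and let $C\subset B$ be its ring of invariants. We use the following facts \cite[Tag 03BE]{Sta}.
\begin{enumerate}
\item[(G1)] The ring $B$ is integral over $C$, and the formation of $C$ commutes with localization at invariant elements.
\item[(G2)] The geometric fibres of $\Spec B\to\Spec C$ are the orbits.
\item[(G3)] If all stabilizer group schemes are trivial, then $[\Spec B/R]=\Spec C$.
\end{enumerate}

\begin{lem}\label{lem:proper}
Let $\calZ$ be an algebraic stack of finite type over a noetherian scheme $S$. Suppose that there is a finite locally free surjection $U\to\calZ$ with $U$ finite over $S$. Then $\calZ$ is proper over $S$ and has finite diagonal.
\end{lem}
\begin{proof}
The base change of the diagonal to $U\times_SU$ is $U\times_{\calZ}U\to U\times_SU$. This is a morphism of finite $U$-schemes, so it is finite. In particular $\calZ$ is separated over $S$. It is universally closed over $S$ because $U$ is.
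\end{proof}

\begin{lem}\label{lem:p-basis}
Let $h:Y'\to Y$ be a morphism of height one between smooth varieties, and let $x\in Y'(k)$. Let $\Sigma$ be a set of functions defined near $x$ whose differentials generate $\Omega^1_{Y'/Y}$ at $x$. Then there are $y_1,\dots,y_c\in\Sigma$ such that, near $h(x)$,
\[h_*\calO_{Y'}=\calO_Y[y_1,\dots,y_c]/(y_1^p-a_1,\dots,y_c^p-a_c)\qquad\text{with }a_i\in\calO_Y.\]
\end{lem}
\begin{proof}
Kimura--Niitsuma \cite{KN82} proved that a regular local ring $B$ of characteristic $p$ has a $p$-basis over any regular subring which contains $B^p$ and over which it is finite. Hence $\Omega^1_{Y'/Y}$ is locally free of some rank $c$, and $h$ is flat of degree $p^c$. Choose $y_1,\dots,y_c\in\Sigma$ whose differentials form a basis at $x$, and put $a_i=y_i^p$. The fibre of $h$ through $x$ is the spectrum of a local artinian $k$-algebra, and the $y_i$ generate this algebra. By Nakayama's lemma, the right-hand side surjects onto $h_*\calO_{Y'}$ near $h(x)$. Both sides are locally free of rank $p^c$.
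\end{proof}

\section{The key proposition}\label{sec:key}

In this section $\calX$ and $g$ are as in Theorem \ref{thm:main}. Write $g$ as
\[Y=Y_r\to Y_{r-1}\to\cdots\to Y_0=X,\]
where each arrow has height one, and let $g_j:Y_j\to X$ be the composite. Then $g_j$ is a homeomorphism and $\calO_{Y_j}^{p^j}\subset\calO_X$.

\begin{conv}\label{conv:cover}
Choose an ample line bundle $\calM$ on $\calX$ such that every $g_{j*}\calO_{Y_j}\otimes\calM$ is globally generated and $\rH^0(\calX,\calM^m)\to\rH^0(X,\calM^m)$ is surjective for all $m\geq1$. Let $\Sigma_j$ be a basis of $\rH^0(Y_j,g_j^*\calM)$.

In any local trivialization of $\calM$, the set $\Sigma_j$ generates $\calO_{Y_j}$ as an $\calO_X$-module. So its differentials generate $\Omega^1_{Y_j/Y_{j-1}}$. We can therefore cover $X$ by finitely many affine opens $\calX_\alpha\subset\calX$, each meeting $X$ and equipped with a trivialization of $\calM$, such that for every $j\geq1$ the conclusion of Lemma \ref{lem:p-basis} holds for $Y_j\to Y_{j-1}$ over all of $X\cap\calX_\alpha$, with the $y_i$ taken from $\Sigma_j$. The $\calX_\alpha$ cover $\calX$ by properness.

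Put $\calX_{\alpha\beta}=\calX_\alpha\cap\calX_\beta$. Denote the preimages of $\calX_\alpha$ and $\calX_{\alpha\beta}$ in $Y_j$ by $Y_{j,\alpha}$ and $Y_{j,\alpha\beta}$. When $\Lambda$ is enlarged, we replace all these data by their base changes.
\end{conv}

\begin{dfn}\label{dfn:presentation}
A \emph{presentation} of $Y_j$ over $\Lambda$ consists of finite locally free $\calX_\alpha$-schemes $U_\alpha$, identifications $U_{\alpha,k}=Y_{j,\alpha}$ over $X$, and a groupoid of $\calX$-schemes
\[\pr_1,\pr_2:\ R=\coprod_{\alpha,\beta}R_{\alpha\beta}\ \rightrightarrows\ U=\coprod_\alpha U_\alpha,\]
where $R_{\alpha\beta}=\pr_1^{-1}(U_\alpha)\cap\pr_2^{-1}(U_\beta)$. We require that
\begin{enumerate}
\item[(P1)] $R_{\alpha\beta}$ is finite locally free over $U_\alpha|_{\calX_{\alpha\beta}}$ and over $U_\beta|_{\calX_{\alpha\beta}}$;
\item[(P2)] $R\to U\times_{\calX}U$ is an isomorphism on generic fibres;
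\item[(P3)] the two composites $R_k\rightrightarrows U_k\to Y_j$ are equal.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:stack}
Let $(U,R)$ be a presentation of $Y_j$. Then $\calY=[U/R]$ is a smooth proper algebraic stack over $\Lambda$ with finite diagonal, and its restriction to $\calX_\alpha$ is $[U_\alpha/R_{\alpha\alpha}]$. The morphism $\calY\to\calX$ is an isomorphism on generic fibres. Its special fibre is the composite of $g_j$ with a gerbe $\calY_k\to Y_j$, whose stabilizers have order $\deg g_j$.
\end{lem}
\begin{proof}
By (P1) the groupoid is flat, so $\calY$ is algebraic \cite[Tag 06FI]{Sta}. The degrees in (P1) can be computed on the generic fibre, where they equal $\deg g_j$ by (P2). In particular the projections in (P1) are surjective. This gives the description of $\calY$ over $\calX_\alpha$, and Lemma \ref{lem:proper} shows that $\calY$ is proper over $\calX$ with finite diagonal. The assertion about generic fibres follows from (P2) and flat descent.

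By (P3) there is a morphism $\calY_k\to Y_j$ over $X$. It is a gerbe, because $U_k\to Y_j$ is a Zariski covering and each $R_{\alpha\beta,k}\to Y_{j,\alpha\beta}$ is finite locally free of degree $\deg g_j$. A gerbe over a smooth variety is smooth. Thus $\calY$ is flat over $\Lambda$ with smooth fibres.
\end{proof}

We call a presentation \emph{good} if the gerbe $\calY_k\to Y_j$ is neutral, its stabilizers are infinitesimal, and $\calY$ has a faithful vector bundle of positive rank.

\begin{prop}\label{prop:key}
Let $1\leq j\leq r$, put $q=p^j$, and let $s$ be a uniformizer of $\Lambda$. If $Y_{j-1}$ has a good presentation over $\Lambda$, then $Y_j$ has a good presentation over $\Lambda'=\Lambda[t]/(t^{q+1}-s)$.
\end{prop}

The rest of this section proves the proposition. Fix a good presentation $(U,R)$ of $Y_{j-1}$, with quotient $\calY$. Note that $t$ is a uniformizer of $\Lambda'$ and that $t^{q+1}=s$ divides $p$.

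\begin{const}\label{const:dilatation}
For each $\alpha$ write
\[\calO(Y_{j,\alpha})=\calO(Y_{j-1,\alpha})[y_1,\dots,y_c]/(y_i^p-a_i)\]
as in Convention \ref{conv:cover}. Choose liftings $\widetilde a_i\in\calO(U_\alpha)$ of the $a_i$, and put
\[U^\circ_\alpha=\Spec\calO(U_\alpha)[y_1,\dots,y_c]/(y_i^p-\widetilde a_i),\qquad U'_\alpha=U^\circ_\alpha\otimes_\Lambda\Lambda'.\]
Both schemes have special fibre $Y_{j,\alpha}$. Let $U^\circ$ and $U'$ be the disjoint unions over $\alpha$, and let
\[\Gamma=(U^\circ\times_UR\times_UU^\circ)\otimes_\Lambda\Lambda'\ \rightrightarrows\ U'\]
be the groupoid induced by $R$. Let $Z\subset\Gamma_k$ be the equalizer of the two morphisms $\Gamma_k\rightrightarrows Y_j$. It is a closed subgroupoid, namely the base change $R_k\times_{Y_{j-1}}Y_j$ of $R_k$. Define
\[R':=\Gamma^Z.\]
\end{const}

\begin{lem}\label{lem:flat}
The groupoid structure of $\Gamma$ lifts uniquely to $R'$, and $(U',R')$ is a presentation of $Y_j$ over $\Lambda'$.
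\end{lem}
\begin{proof}
Fix $\alpha$ and $\beta$, and let $y_i$ and $\widetilde a_i$ be the functions attached to $\alpha$. Let $A^\circ$ be the coordinate ring of $R_{\alpha\beta}\times_{U_\beta}U^\circ_\beta$, and put $A=A^\circ\otimes_\Lambda\Lambda'$. Then $\Spec A$ is finite locally free over $U'_\beta|_{\calX_{\alpha\beta}}$, and
\[\calO(\Gamma_{\alpha\beta})=A[y_1,\dots,y_c]/(y_i^p-\widetilde a_i).\]
Here $\widetilde a_i$ is regarded as an element of $A^\circ$ through $\pr_1$.

Choose a function $b_i$ on $U^\circ_\beta|_{\calX_{\alpha\beta}}$ lifting $y_i|_{Y_{j,\alpha\beta}}$, and regard it as an element of $A^\circ$. By (P3) for $R$, the two pullbacks to $A^\circ/s$ of any function on $Y_{j-1,\alpha\beta}$ agree. This has two consequences. First, the ideal of $Z$ in $\calO(\Gamma_{\alpha\beta})$ is $(t,y_1-b_1,\dots,y_c-b_c)$. Second, $b_i^p-\widetilde a_i\in sA^\circ$. Consider the polynomials
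\[G_i(\varepsilon)=\frac{(b_i+t\varepsilon)^p-\widetilde a_i}{t^p}
=\varepsilon^p+\sum_{m=1}^{p-1}\binom pm t^{m-p}b_i^{p-m}\varepsilon^m+\frac{b_i^p-\widetilde a_i}{t^p}.\]
Since $t^{p+1}$ divides $s$ and $s$ divides $p$, all coefficients except the leading one lie in $tA$.

The ring $A[\varepsilon_1,\dots,\varepsilon_c]/(G_i(\varepsilon_i))$ is free over $A$, hence $t$-torsion free. The substitution $y_i=b_i+t\varepsilon_i$ identifies its generic fibre with that of $\calO(\Gamma_{\alpha\beta})$. It is therefore the subring of $\calO(\Gamma_{\alpha\beta})[1/t]$ generated by $\calO(\Gamma_{\alpha\beta})$ and the $(y_i-b_i)/t$. In other words,
\begin{equation}\label{equ:R'}
\calO(R'_{\alpha\beta})=A[\varepsilon_1,\dots,\varepsilon_c]/(G_i(\varepsilon_i)),\qquad
\calO(R'_{\alpha\beta,k})=(A/t)[\varepsilon_1,\dots,\varepsilon_c]/(\varepsilon_i^p).
\end{equation}
This proves (P1) for the second projection. Inversion in $\Gamma$ preserves $Z$ and exchanges the projections, so (P1) also holds for the first. Condition (P2) holds for $\Gamma$, hence for $R'$. Condition (P3) holds because $R'_k\to\Gamma_k$ factors through $Z$.

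By (P1), the scheme $R'\times_{U'}R'$ is flat over $\Lambda'$. Composition maps it to $\Gamma$, and by (P3) its special fibre is mapped into $Z$. So composition lifts uniquely to $R'$. The same argument applies to the identity and to inversion. The groupoid axioms follow from the uniqueness in the universal property of dilatations.
\end{proof}

Put $\calY'=[U'/R']$. The morphisms $U'\to U$ and $R'\to R$ give a morphism $\calY'\to\calY$.

\begin{lem}\label{lem:neutral}
The gerbe $\calY'_k\to Y_j$ is neutral.
\end{lem}
\begin{proof}
Let $u$ be a local section of $\calO_{Y_j}$. Choose local liftings $u_\alpha$ of $u$ to the schemes $U^\circ_\alpha$. On $R'_{\alpha\beta,k}$ put
\[D(u)=\frac{\pr_1^*u_\alpha-\pr_2^*u_\beta}{t}\bmod t.\]
The division is possible by (P3) for $R'$. Two choices of $u_\alpha$ differ by a multiple of $s$, and $s\in t^2\Lambda'$. So $D(u)$ does not depend on the choices, and $D$ is a derivation from $\calO_{Y_j}$ to $\calO_{R'_k}$.

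If $u$ lies in $\calO_{Y_{j-1}}$, we may take $u_\alpha$ on $U_\alpha$. The numerator is then divisible by $s$, by (P3) for $R$, and so $D(u)=0$. In the coordinates of \eqref{equ:R'} we have $D(y_i)=\varepsilon_i$.

Let $Z'\subset R'_k$ be the common zero scheme of all $D(u)$. Each $D(u)$ is additive under composition of arrows, so $Z'$ is a subgroupoid. By the preceding paragraph, $Z'$ is defined by $\varepsilon_1=\dots=\varepsilon_c=0$. Hence \eqref{equ:R'} shows that $Z'\to Z$ is an isomorphism. Its inverse gives a morphism
\[\calY_k\times_{Y_{j-1}}Y_j=[U'_k/Z]\longrightarrow\calY'_k\]
over $Y_j$. The source has a section by assumption, so the target has one too.
\end{proof}

\begin{lem}\label{lem:faithful}
The stabilizers of $\calY'_k$ are infinitesimal, and $\calY'$ has a faithful vector bundle of positive rank.
\end{lem}
\begin{proof}
Let $x$ be a $k$-point of $U'_\alpha$, and let $N_x$ be the kernel of the map from its stabilizer in $\calY'$ to its stabilizer in $\calY$. Apply \eqref{equ:R'} with $\beta=\alpha$ and $b_i=\pr_2^*y_i$. We get
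\[N_x=\Spec k[\varepsilon_1,\dots,\varepsilon_c]/(\varepsilon_i^p),\qquad\varepsilon_i=\frac{\pr_1^*y_i-\pr_2^*y_i}{t}.\]
This proves the first assertion. For the second, it suffices to construct a vector bundle on which every $N_x$ acts faithfully. We can then add the pullback of a faithful bundle on $\calY$.

Let $y\in\Sigma_j$. Then $y^q$ is a section of $\calM^q$ on $X$. Lift it to $a_y\in\rH^0(\calX,\calM^q)$, and let $T_y$ be the subscheme $z^q=a_y$ of the total space of $\calM$. Let $T'_y$ be the dilatation of $T_y\times_{\calX}U'$ along the subscheme $z=y$ of its special fibre.

Over $U'_\alpha$, choose a lifting $\widetilde y\in\calO(U_\alpha^\circ)$ of $y$. Then $\widetilde y^{\,q}\equiv a_y$ modulo $s$. Moreover $p$ divides $\binom qm$ for $0<m<q$, and $t^q$ divides $s$. The argument for \eqref{equ:R'} now gives
\[\calO(T'_y|_{U'_\alpha})=\calO(U'_\alpha)[\eta]\Big/\Big(\frac{(\widetilde y+t\eta)^q-a_y}{t^q}\Big),\qquad\eta=\frac{z-\widetilde y}{t}.\]
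This module is free, with basis $1,\eta,\dots,\eta^{q-1}$.

Dilatation commutes with flat base change. So by (P1) and (P3), both pullbacks of $T'_y$ to $R'$ are the dilatation of $T_y\times_{\calX}R'$ along $z=y$. This identification satisfies the cocycle condition, as one checks on the generic fibre. Thus the coordinate algebra of $T'_y$ descends to a vector bundle $\calE_y$ of rank $q$ on $\calY'$.

Now let $y$ be one of the generators $y_i$ attached to $\alpha$, and take for $\widetilde y$ the coordinate $y_i$ of $U^\circ_\alpha$. On $R'_{\alpha\alpha}$ we have $\pr_2^*\eta=\pr_1^*\eta+\varepsilon_i$. So a point of $N_x$, with values in any $k$-algebra, which acts trivially on the fibre of $\calE_{y_i}$ satisfies $\varepsilon_i=0$. Hence every $N_x$ acts faithfully on the fibre of $\bigoplus_{y\in\Sigma_j}\calE_y$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:key}}]
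Combine Lemmas \ref{lem:flat}, \ref{lem:neutral} and \ref{lem:faithful}.
\end{proof}

\section{Lifting inseparable covers: From stacks to schemes}\label{sec:global}

\subsection{The proof of Theorem \ref{thm:main}(1)}\label{ssec:proof-I}

The variety $Y_0=X$ has a good presentation over $\Lambda$: take $U_\alpha=\calX_\alpha$, $R=U\times_{\calX}U$ and the trivial line bundle. Applying Proposition \ref{prop:key} for $j=1,\dots,r$ gives a good presentation of $Y$ over an extension $\Lambda'$ of the stated degree. Let $\calY$ be its quotient, and let $G$ be the automorphism group scheme of a section of $\calY_k\to Y$. Then $\calY_k=BG$, and the remaining assertions follow from Lemma \ref{lem:stack}.\qed

\subsection{A projective bundle with few stabilizers}

From now on we write $\Lambda$ for $\Lambda'$ and $\calX$ for $\calX_{\Lambda'}$. Let $(U,R)$ be the good presentation just obtained, and let $\calE$ be a faithful vector bundle on $\calY$ of rank $e\geq1$. Put
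\[m=n+e,\qquad\calF=\calE^{\oplus m}\oplus\calO_{\calY}^{\oplus m},\qquad N=\operatorname{rank}\calF-1.\]
Let $\calP\to\calY$ be the bundle of lines in $\calF$. The stack $\calP$ is smooth over $\Lambda$, and $\calP_k\to Y$ is smooth of relative dimension $N$.

\begin{lem}\label{lem:coarse}
There are a projective $\calX$-scheme $P$, an $\calX$-morphism $\calP\to P$, and a closed subset $B\subset P_k$ with the following properties.
\begin{enumerate}
\item[(1)] Each $\calP\times_{\calY}U_\alpha\to P|_{\calX_\alpha}$ is finite and surjective. In particular, $P_k$ is irreducible of dimension $n+N$, and the fibres of $P_k\to X$ have dimension $N$.
\item[(2)] The morphism $\calP\to P$ is an isomorphism over $P\setminus B$.
\item[(3)] We have $\dim B<N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\calS$ be the direct image on $\calX$ of the graded algebra $\Sym\calF^\vee$. The ring $\calS(\calX_\alpha)$ is the ring of invariants of $\Sym\calF^\vee(U_\alpha)$ under a finite locally free groupoid. By (G1) and the Artin--Tate lemma, it is finitely generated over $\calO(\calX_\alpha)$, and $\Sym\calF^\vee(U_\alpha)$ is finite over it. Its graded pieces are finite $\calO(\calX_\alpha)$-modules. Hence $P=\Proj_{\calX}\calS$ is projective over $\calX$ and satisfies (1).

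The points of $\calP\times_{\calY}U_\alpha$ with nontrivial stabilizer form a closed invariant subset of the special fibre. By (1) and (G2), these subsets are the preimages of a closed subset $B\subset P_k$. Then (2) follows from (G1) and (G3).

For (3), fix $x\in Y(k)$. Consider a line in $\calF_x$ spanned by $(v_1,\dots,v_m,\lambda_1,\dots,\lambda_m)$, where $v_i\in\calE_x$ and $\lambda_i\in k$. If some $\lambda_i$ is nonzero, the stabilizer of the line fixes every $v_i$. If in addition the $v_i$ span $\calE_x$, this stabilizer is trivial, since $\calE$ is faithful. The first condition fails in codimension $m$, and the second in codimension $m-e+1=n+1$. Therefore $\dim B\leq n+N-(n+1)<N$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}(2)}\label{ssec:proof-II}

Embed $P$ in a projective space over $\Lambda$. Fix a section $Y\to\calY_k$, and put
\[\rho:Q=\calP\times_{\calY}Y\longrightarrow Y.\]
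This is a projective bundle, so $Q$ is smooth and projective of dimension $n+N$. The morphism $Q\to P_k$ is quasi-finite by Lemma \ref{lem:coarse}(1), hence finite. So the pullback $\calH$ of $\calO_P(1)$ to $Q$ is ample. By Serre duality and Serre vanishing, we can choose $d>n$ such that
\begin{equation}\label{equ:Serre}
\rH^i(Q,\rho^*\omega_Y\otimes\calH^{-ld})=0\qquad\text{for all }i<n+N\text{ and }l\geq1.
\end{equation}
Let $F_1,\dots,F_N$ be general forms of degree $d$ over $k$, and let $V\subset P_k$ be their common zero scheme.

\medskip\noindent\emph{Step 1: the morphism $f$.}
Since $\dim B<N$, the scheme $V$ does not meet $B$. So it lies in the smooth open subscheme $P_k\setminus B$ of $\calP_k$. By Bertini's theorems it is smooth and irreducible of dimension $n$. Let $f:V\to Y$ be the restriction of $\calP_k\to Y$.

We check that $f$ is finite. Let $0\leq i<N$, and suppose that $F_1,\dots,F_i$ cut every fibre of $P_k\to X$ down to dimension $N-i$. Containing a given irreducible variety of positive dimension imposes at least $d+1$ independent conditions on forms of degree $d$. Since $d+1>\dim X$, a general $F_{i+1}$ vanishes on no $(N-i)$-dimensional component of any fibre. By induction, $V\to X$ has finite fibres. Thus $f$ is finite, and it is surjective for reasons of dimension.

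Fix a point of $Y(k)$ before choosing the $F_i$. The fibre of $P_k\setminus B\to Y$ over it is smooth, so by Bertini's theorem the fibre of $f$ over it is reduced. Hence $f$ is generically \'etale.

\medskip\noindent\emph{Step 2: the lifting.}
Lift the $F_i$ to forms over $\Lambda$, and let $\calV\subset P$ be their zero scheme. Along $V$, the scheme $P$ is smooth over $\Lambda$ and the differentials of the local equations are independent. So $\calV$ is smooth over $\Lambda$ along $V$, and it is quasi-finite over $\calX$ there. Both conditions are open and $\calV$ is proper over $\Lambda$, so they hold everywhere. The finite morphism $\calV\to\calX$ is flat, since both schemes are regular of the same dimension. Its special fibre is $g\circ f$.

\medskip\noindent\emph{Step 3: the splitting.}
Let $V'\subset Q$ be the preimage of $V$, and let $\calI$ be its ideal. The scheme $V'$ has dimension $n$ and is cut out by $N$ sections of $\calH^d$. So $\calI$ has a Koszul resolution whose $l$-th term, for $1\leq l\leq N$, is a sum of copies of $\calH^{-ld}$. The group $\rH^n(Q,\calI\otimes\rho^*\omega_Y)$ is then filtered by subquotients of sums of copies of
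\[\rH^{n+l-1}(Q,\rho^*\omega_Y\otimes\calH^{-ld}),\qquad 1\leq l\leq N.\]
These vanish by \eqref{equ:Serre}. Hence
\[\rH^n(Y,\omega_Y)=\rH^n(Q,\rho^*\omega_Y)\longrightarrow\rH^n(V',\rho^*\omega_Y|_{V'})\]
is injective. The morphism $V'\to Y$ factors through $f$. It follows that
\[\rH^n(Y,\omega_Y)\longrightarrow\rH^n(Y,f_*\calO_V\otimes\omega_Y)\]
is injective. By Serre duality, $\Hom(f_*\calO_V,\calO_Y)\to\Hom(\calO_Y,\calO_Y)$ is surjective. A preimage of the identity is the required splitting.\qed

\subsection{The proof of Corollary \ref{cor:chain}}

We may assume that $\dim X\geq1$. Every Frobenius twist $X^{(p^a)}$ lifts to characteristic zero: keep the lifting of $X$, and change the identification of the residue field with $k$.

By Theorem \ref{thm:main}(2), it suffices to show that each variety $Y$ in the chain maps to some $X^{(p^a)}$ by a composite of morphisms of height one between smooth varieties. Suppose that this holds for $Y$, and let $Y'$ be the next variety. If the arrow is $Y'\to Y$, there is nothing to prove. If it is $Y\to Y'$, then $\calO_Y^p\subset\calO_{Y'}\subset\calO_Y$. This gives a morphism $Y'\to Y^{(p)}$ of height one, which we compose with the twisted morphism $Y^{(p)}\to X^{(p^{a+1})}$.\qed

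\section{Lifting the Hodge--Tate gerbe}\label{sec:HT}

In this section we prove Theorem \ref{thm:HT}. Put $q=p^r$ and $\Lambda=\Lambda_r=\rW(k)[s]/(s^q-p)$. We denote the ghost components by $w_j$, and Frobenius and Verschiebung by $F$ and $V$.

\subsection{Local construction}

\begin{const}\label{const:ring stack}
Let $\xi=p-[s]\in\rW(\Lambda)$. Its ghost components are $w_j(\xi)=p-s^{p^j}$. They are nonzero for $j<r$, and $w_r(\xi)=0$.

Let $S$ be a $\Lambda$-algebra. In $\rW_{r+1}(S)$ we have $\xi\cdot V^r(x)=V^r(w_r(\xi)x)=0$. So multiplication by $\xi$ induces a $\rW_{r+1}(S)$-linear map
\[\xi:\rW_r(S)\longrightarrow\rW_{r+1}(S).\]
It satisfies $\xi(x)\cdot y=\xi(y)\cdot x$, so it is a quasi-ideal in the sense of \cite{Dri24}. Its cone $\calR(S)$ is a $1$-truncated animated ring. We make $\calR(S)$ a $\rW(k)$-algebra through the homomorphism $\rW(k)\to\rW_{r+1}(\Lambda)$ with ghost components $(1,\sigma,\dots,\sigma^r)$. Since $w_r(\xi)=0$, there is a $\sigma^r$-linear homomorphism
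\[w_r:\calR(S)\longrightarrow S.\]
Torsors under $\rW_r$ on affine schemes are trivial. Therefore $S\mapsto\calR(S)$ is the quotient stack $\calR=[\rW_{r+1}/\rW_r]$, which is smooth over $\Lambda$.
\end{const}

\begin{lem}\label{lem:ring stack}
\begin{enumerate}
\item[(1)] The morphism $w_r:\calR\to\bA^1$ is an isomorphism on generic fibres.
\item[(2)] We have $\calR_k=\bA^1\times B\rW_r[F]$, and the projection to $\bA^1$ is $w_0$.
\item[(3)] The morphism $w_r:\calR\to\bA^1$ is proper and has finite diagonal.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use ghost coordinates on the generic fibre. There $\xi$ maps $\rW_r$ isomorphically onto the kernel of $w_r$.

For (2), note that $\xi=p=VF$ on the special fibre. Write $\rW_{r+1}=\bA^1\times\rW_r$ by $(u,y)\mapsto[u]+Vy$. Then $x\in\rW_r$ acts by $y\mapsto y+Fx$, and $F:\rW_r\to\rW_r$ is faithfully flat with kernel $\rW_r[F]$.

For (3), consider
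\[\tau:\bA^1\times\rW_r\longrightarrow\rW_{r+1},\qquad(u,x)\longmapsto[u]+\xi(x).\]
On the special fibre, $\tau(u,x)=(u,x_0^p,\dots,x_{r-1}^p)$. On the generic fibre, the ghost components of $\tau(u,x)$ are $u^{p^j}+w_j(\xi)w_j(x)$ for $j<r$, followed by $u^q$. So $\tau$ is finite flat of degree $q$ on both fibres.

By the fibrewise criterion, $\tau$ is flat. A separated, flat, quasi-finite morphism of noetherian schemes whose fibres have constant rank is finite \cite[II, Lem.~1.19]{DR73}. Thus $\tau$ is finite locally free of degree $q$.

Now $\tau$ is the base change of the Teichm\"uller morphism $\bA^1\to\calR$ along the smooth covering $\rW_{r+1}\to\calR$. So $\bA^1\to\calR$ is a finite locally free surjection. Its composite with $w_r$ is $u\mapsto u^q$, which is finite. We conclude by Lemma \ref{lem:proper}.
\end{proof}

\begin{lem}\label{lem:homeomorphism}
For every $\Lambda$-algebra $S$, the morphism $\Spec S\to\Spec\pi_0\calR(S)$ induced by $w_r$ is a universal homeomorphism.
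\end{lem}
\begin{proof}
For every $a\in S$, the image of $w_r$ contains $a^q=w_r([a])$ and $qa=w_r(V^r(a))$. By \cite[Tag 0BRA]{Sta}, it remains to show that the kernel of $\pi_0\calR(S)\to S$ consists of nilpotent elements. So let $x\in\rW_{r+1}(S)$ satisfy $w_r(x)=0$, and let $\psi$ be a homomorphism from $\rW_{r+1}(S)$ to a field with $\psi(\xi)=0$. We must show that $\psi(x)=0$.

Suppose that $\psi(p)=0$. Since $V(y)^2=pV(y^2)$, the map $\psi$ factors through $w_0:\rW_{r+1}(S)\to S/p$. As $w_0(x)^q\equiv w_r(x)$ modulo $p$, we get $\psi(x)=0$.

Otherwise, $\psi$ factors through $\rW_{r+1}(S)[1/p]=\prod_{j=0}^rS[1/p]$, and hence through some $w_j$. For $j<r$ the element $w_j(\xi)$ is a unit in $\Lambda[1/p]$. So $j=r$, and again $\psi(x)=0$.
\end{proof}

\subsection{Globalization}

For a $\rW(k)$-scheme $\calX$ and a $\Lambda$-algebra $S$, define
\[\calX_r(S)=\Map_{\rW(k)}(\Spec\calR(S),\calX).\]
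The homomorphism $w_r$ induces $\Phi:\calX_r\to\calX^{(r)}$. Both are functorial in $\calX$. For $\calX=\bA^n$ we have $\calX_r=\calR^n$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:HT}}]
The \'etale site is unchanged by passing to $\pi_0$, and by universal homeomorphisms \cite[Tag 04DZ]{Sta}. By Lemma \ref{lem:homeomorphism}, an \'etale morphism $T\to T'$ of $\rW(k)$-schemes therefore gives
\begin{equation}\label{equ:etale}
T_r=T'_r\times_{T'^{(r)}}T^{(r)}.
\end{equation}
Also $\calR(S[1/a])=\calR(S)[1/[a]]$ for $a\in S$. Together with Lemma \ref{lem:homeomorphism}, this shows that $\calX_r$ satisfies Zariski descent.

Cover $\calX$ by opens $T$ which admit \'etale morphisms to affine spaces $\bA^n$. Applying \eqref{equ:etale} to $T\to\calX$ and to $T\to\bA^n$, we obtain
\[\Phi^{-1}(T^{(r)})=T_r=\calR^n\times_{\bA^n}T^{(r)}.\]
So $\calX_r$ is a smooth algebraic stack over $\Lambda$. By Lemma \ref{lem:ring stack}, the morphism $\Phi$ is proper with finite diagonal and is an isomorphism on generic fibres. Only (2) remains to be proved.

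Let $S$ be a $k$-algebra, so that $\xi=p$ in $\rW(S)$. Truncation and $w_0$ give homomorphisms of animated $\rW(k)$-algebras
\[\rW(S)/^{L}p\longrightarrow\calR(S)\xrightarrow{\ w_0\ }S.\]
By definition \cite[\S5]{BL22}, $X^{\HT}(S)$ is the space of $k$-morphisms $\Spec(\rW(S)/^Lp)\to X$. Since $\calX$ is flat, this is also the space of $\rW(k)$-morphisms to $\calX$. We thus obtain a factorization
\[X^{\HT}\longrightarrow(\calX_r)_k\longrightarrow X\]
of the Hodge--Tate structure morphism. As $w_r=w_0^q$ on $\rW_{r+1}(S)$, the special fibre of $\Phi$ is the composite of $(\calX_r)_k\to X$ with the $r$-fold relative Frobenius.

Both homomorphisms to $S$ above induce universal homeomorphisms. So, as in \eqref{equ:etale}, the factorization is compatible with \'etale base change on $X$. By Lemma \ref{lem:ring stack}(2), and the same computation with $\rW$ in place of $\rW_r$, in \'etale coordinates it reads
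\[T_k\times(B\rW[F])^n\longrightarrow T_k\times(B\rW_r[F])^n\longrightarrow T_k.\]
The first arrow is induced by truncation. Hence $(\calX_r)_k$ is a gerbe over $X$, and $X^{\HT}\to(\calX_r)_k$ induces the quotient map $\rT_X\otimes\rW[F]\to\rT_X\otimes\rW_r[F]$ on bands. This identifies $(\calX_r)_k$ with $X_r^{\HT}$.
\end{proof}

\section{Remarks on non-liftable varieties}\label{sec:remarks}

We first check that Corollary \ref{cor:chain} applies to the varieties named in the introduction.

\begin{exam}\label{exam:list}
\begin{enumerate}
\item[(1)] Let $Z$ be a smooth projective variety which lifts to characteristic zero. Let $Y$ be the blow-up of $Z\times Z^{(p)}$ along the graph of Frobenius. This is the base change, along the flat morphism $F\times\mathrm{id}$, of the blow-up of $Z^{(p)}\times Z^{(p)}$ along the diagonal. So $Y$ is a smooth cover of height one of a liftable variety. For suitable homogeneous spaces $Z$, Achinger--Zdanowicz \cite{AZ17} proved that $Y$ lifts neither to characteristic zero nor to $\rW_2(k)$.

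\item[(2)] Let $\calE$ be a vector bundle on $Z$ such that the pair $(Z,\calE)$ lifts. The relative Frobenius $\bP(\calE)\to\bP(F^*\calE)$ over $Z$ has height one. Iterating, we see that the corollary applies to every $\bP(F^{a*}\calE)$. The varieties of Lauritzen--Rao \cite{LR97} have this form.

\item[(3)] Let $H$ be a semisimple group over $k$, and let $P\subset H$ be a subgroup scheme, possibly non-reduced, which contains a Borel subgroup. Let $H_j$ be the $j$-th Frobenius kernel, and put $P_j=(P\cap H_j)P_{\mathrm{red}}$. Then $P_0=P_{\mathrm{red}}$, and $P_j=P$ for large $j$. Frobenius maps $P_j$ into $P_{j-1}^{(p)}$, so $H/P_{j-1}\to H/P_j$ has height one. These varieties are homogeneous, hence smooth, and $H/P_{\mathrm{red}}$ lifts. So the corollary applies to $H/P$.

\item[(4)] Moret-Bailly's threefold \cite{MB81} is the quotient of $E^2\times\bP^1$, with $E$ a supersingular elliptic curve, by a family of subgroup schemes isomorphic to $\alpha_p$. The quotient morphism has height one.

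\item[(5)] A Raynaud surface $Y$ \cite{Ray78,Muk13} is fibred over a curve, and the fibration is smooth along a distinguished section. Away from that section, $Y$ has local equation $x^\ell=y^p-u$, where $u$ is an \'etale coordinate on the curve and $p\nmid\ell$. After the Frobenius base change $u=v^p$, the normalization is given by $x=w^p$ and $y=v+w^\ell$. It is a geometrically ruled surface, so it lifts, and it maps to $Y$ with height one.
\end{enumerate}
\end{exam}

Example \ref{exam:list}(1) shows that liftability to characteristic zero does not descend along split finite covers. Modulo $p^2$ it does. This follows from a standard argument with obstruction classes (cf. \cite{AWZ21}), which we recall.

\begin{prop}\label{prop:W2}
Let $f:V\to Y$ be a finite morphism of smooth varieties such that $\calO_Y\to f_*\calO_V$ splits. If $V$ lifts to $\rW_2(k)$, then so does $Y$. In particular, Theorem \ref{thm:main}(2) fails in general if one requires $\Lambda'=\Lambda=\rW(k)$.
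\end{prop}
\begin{proof}
The obstruction classes in $\rH^2(V,\rT_V)$ and $\rH^2(Y,\rT_Y)$ have the same image in $\rH^2(V,f^*\rT_Y)$. The first class vanishes by assumption. The splitting makes $\rH^2(Y,\rT_Y)\to\rH^2(V,f^*\rT_Y)$ injective, so the second class vanishes too. The last assertion follows from Example \ref{exam:list}(1).
\end{proof}

\begin{rmk}\label{rmk:converse}
The hypothesis on $g$ in Theorem \ref{thm:main}(1) is close to being necessary. Let $g:Y\to X$ be a finite surjection of smooth projective varieties for which a stack $\calY$ as in that statement exists. The coarse moduli space of $\calY$ \cite{KM97} is finite and birational over the normal scheme $\calX_{\Lambda'}$, so it equals $\calX_{\Lambda'}$. Hence $g$ is a universal homeomorphism.

Conversely, every universal homeomorphism $Y\to X$ of smooth varieties factors through the spectra of the algebras $\calO_X[\calO_Y^{p^j}]$. When these are all smooth, Theorem \ref{thm:main} applies. The case left open is that of a universal homeomorphism which has no factorization into morphisms of height one through smooth varieties.
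\end{rmk}

\end{document}
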